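\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The second eigenfunction of Pucci's operator]{The second eigenfunction of Pucci's operator in a ball is radial for large ellipticity ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pucci's extremal operators, second eigenvalue, nodal eigenfunctions, radial symmetry, foliated Schwarz symmetry, nodal line conjecture}
\subjclass[2020]{35J60, 35P30, 35B06}

\begin{abstract}
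We consider the lowest Dirichlet eigenvalue of Pucci's operator $\Mp_{\alpha,\beta}$ in a ball which has a sign changing eigenfunction. In every dimension $n\geq2$ we prove that, if $\beta/\alpha$ is large, this eigenvalue is simple and its eigenfunction is radial. This is the opposite of what happens for the Laplacian, the $p$--Laplacian and the fractional Laplacian. In particular, the analogue of Payne's nodal line conjecture fails in the disc. We also prove that nonradial, foliated Schwarz symmetric eigenfunctions exist in balls and annuli for all $\alpha<\beta$, and that all second eigenfunctions are of this kind when $\beta/\alpha$ is close to one. Finally, we answer a question of Birindelli, Leoni and Pacella about the principal eigenvalue of a half ball.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

We are concerned with the sign changing solutions of the eigenvalue problem
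\begin{equation}\label{ev}
\left\{\begin{array}{c}
-\Mp_{\alpha,\beta}(D^2u)=\la u\quad\hbox{in } B,\\[1ex]
u=0\quad\hbox{on }\partial B.
\end{array}\right.
\end{equation}
Here $B\subset\R^n$, $n\geq 2$, is a ball or an annulus centered at the origin, $0<\alpha\leq\beta$, and
$$
\Mp_{\alpha,\beta}(M)=\beta\sum_{\mu_i>0}\mu_i+\alpha\sum_{\mu_i<0}\mu_i=\max_{\alpha I\leq A\leq\beta I}\tr(AM),
$$
where the $\mu_i$ are the eigenvalues of $M$. We want to know which symmetry the first of these solutions has.

Problem \eqref{ev} has two principal eigenvalues $\la_1^+\leq\la_1^-$, with a positive and a negative eigenfunction respectively. The remaining eigenvalues are called nodal. They are larger than $\la_1^-$ and their eigenfunctions change sign. Busca, Esteban and Quaas \cite{BEQ} and Armstrong \cite{A} considered their infimum $\Lambda_2$. It satisfies $\Lambda_2>\la_1^-$, it is an eigenvalue if it is finite, and the Dirichlet problem for $\Mp_{\alpha,\beta}+\la$ is solvable for all continuous data when $\la_1^-<\la<\Lambda_2$. We call $\Lambda_2$ the second eigenvalue. The radial eigenfunctions are completely described in \cite{BEQ,EFQ,II}. However, no minimax formula is available, and to our knowledge neither $\Lambda_2$ nor its eigenfunctions have been identified in a ball of dimension $n\geq2$ when $\alpha<\beta$.

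Experience with other operators suggests that second eigenfunctions are not radial. This is classical for the Laplacian. In balls it was proved by Anoop, Dr\'abek and Sasi \cite{ADS} for the $p$--Laplacian, and by Fall, Feulefack, Temgoua and Weth \cite{FFTW} and Benedikt, Bobkov, Dhara and Girg \cite{BBDG} for the fractional Laplacian. Aftalion and Pacella \cite{AP} proved it for least energy nodal solutions of autonomous semilinear equations. These facts are instances of Payne's conjecture that the nodal set of a second eigenfunction reaches the boundary. For the Laplacian in convex plane domains the conjecture is a theorem of Melas \cite{M} and Alessandrini \cite{Al}; see \cite{Bo} for the $p$--Laplacian in circularly symmetric domains. Lin and Ni \cite{LN} found counterexamples in balls by adding a potential which depends on $x$.

The symmetry that one expects instead is the following.

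\begin{definition}
A function on $\overline B$ is foliated Schwarz symmetric with respect to a unit vector $p$ if it is a function of $|x|$ and $x\cdot p$ which is nondecreasing in the second variable.
\end{definition}

For $e\in S^{n-1}$ we write $\sigma_e(x)=x-2(x\cdot e)e$ and $B(e)=\{x\in B:x\cdot e>0\}$. We let $\tilde\la_1^\pm$ be the principal eigenvalues of $\Mp_{\alpha,\beta}$ in $B(e)$. Birindelli, Leoni and Pacella \cite{BLP}, whose work is our starting point, brought foliated Schwarz symmetry into the fully nonlinear theory. They proved that $\Lambda_2\geq\tilde\la_1^+$, which is an equality for the Laplacian. They also proved that in case of equality the second eigenfunctions are nonradial and foliated Schwarz symmetric, with a nodal set reaching the boundary. They asked whether equality holds.

Our main result is that this picture breaks down when the ellipticity ratio is large.

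\begin{theorem}\label{main}
Let $B$ be the unit ball of $\R^n$, $n\geq2$. There is $K_n$ such that the following holds if $K=\beta/\alpha\geq K_n$. The eigenfunctions associated with $\Lambda_2$ are the positive multiples of a single function, and this function is radial. It is positive in a concentric ball with radius of order $1/K$, and negative outside that ball. Moreover, as $K\to\infty$,
\begin{equation}\label{gap}
\la_1^-\sim\frac{(n-1)^2}{4}\,\alpha K^2,\qquad 0<\Lambda_2-\la_1^-\leq\alpha\, C^KK^{-(n-1)K/2},
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

Thus Payne's property fails in the ball for an operator which is uniformly elliptic, convex, homogeneous and invariant under all rigid motions. The reason is not a lack of nonradial eigenfunctions, as our second result shows. This result also answers the question of \cite{BLP} and shows that a restriction on $K$ is necessary in Theorem \ref{main}.

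\begin{theorem}\label{second}
Let $B$ be a ball or an annulus, and let $\alpha<\beta$.
\begin{itemize}
\item[(i)] Problem \eqref{ev} has a sign changing, nonradial, foliated Schwarz symmetric solution for some $\la\leq\tilde\la_1^-$.
\item[(ii)] $\tilde\la_1^+$ is not a nodal eigenvalue. Hence $\tilde\la_1^+<\Lambda_2\leq\tilde\la_1^-$.
\item[(iii)] If $\beta/\alpha$ is close enough to $1$, every eigenfunction associated with $\Lambda_2$ is nonradial and foliated Schwarz symmetric.
\end{itemize}
\end{theorem}

Let us describe the idea behind Theorem \ref{main}. A nodal eigenvalue is the eigenvalue $\la_1^-$ of a domain obtained by removing from $B$ the set where the eigenfunction is positive. For large $K$ this set can be very small, and its removal has the least effect when it sits at the center. By \eqref{gap} the effect is then smaller than any exponential, so an expansion of eigenvalues in powers of $1/K$ cannot decide between competing eigenfunctions.

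We work instead with an arbitrary nodal eigenfunction whose eigenvalue does not exceed the radial one, and we follow it through the scales $1$, $K^{-1/2}$ and $K^{-1}$. At the first two scales we use a weighted energy estimate and the moving plane method in the form of \cite{BN}. At the last scale the eigenfunction becomes concave. We identify it by averaging its Legendre transform over rotations, a device related to the arguments of Alvarez, Lasry and Lions \cite{ALL} and to Salani's mean width rearrangement \cite{Sa}. Exact symmetry then follows by linearizing to a Neumann problem, in the spirit of De Silva \cite{DS}. Since the ellipticity degenerates in the limit, the regularity we need is taken from Savin's small perturbation theorem \cite{S}. The argument uses compactness and does not give a value for $K_n$.

Section \ref{prel} collects the tools, and Section \ref{rad} describes the radial solutions for large $K$. In Section \ref{shape} we find the asymptotic shape of the low nodal eigenfunctions. Theorem \ref{main} is proved in Section \ref{sym} and Theorem \ref{second} in Section \ref{nonrad}.

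\section{Preliminaries on Pucci's equation}\label{prel}

Dividing by $\alpha$, we assume from now on that $\alpha=1$ and $\beta=K$. We write $\Mp=\Mp_{1,K}$, $\Mm(M)=-\Mp(-M)$ and
$$N=n-1.$$
The letters $c,C$ denote positive constants independent of $K$, and $\bar u(r)$ is the mean of $u$ on $\partial B_r$. Eigenfunctions are of class $C^2$ up to the boundary, see \cite{BEQ,CC}.

By dilation, $R^2$ is an eigenvalue in $B_1$ if and only if
\begin{equation}\label{eq}
\Mp(D^2u)+u=0
\end{equation}
has a nontrivial solution in $B_R$ vanishing on $\partial B_R$. Up to the end of Section \ref{sym}, solutions, subsolutions ($\geq0$) and supersolutions ($\leq0$) are those of \eqref{eq}.

We call an operator $Lv=\tr(A(x)D^2v)+v$ admissible if $A$ is measurable and $I\leq A\leq KI$. Then $Lv\leq0$ for every supersolution $v$. For each $u\in C^2$ there is an admissible $L^u$ with $L^uu=\Mp(D^2u)+u$. The difference of two solutions is annihilated by some admissible operator. Admissible operators satisfy the strong maximum principle, Hopf's lemma, and the maximum principle in sets of small measure. We will use the following standard consequence, see \cite{BNV,A}.

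\begin{proposition}\label{comp}
Let $G$ be a bounded domain, and let all functions below belong to $C^2(G)\cap C(\overline G)$.
\begin{itemize}
\item[(i)] Let $L$ be admissible. Suppose that $h>0$ and $Lh\leq0$ in $G$, and that $h\not\equiv0$ on $\partial G$. If $Lw\geq0$ in $G$ and $w\leq0$ on $\partial G$, then $w\leq0$ in $G$.
\item[(ii)] Let $u_1$ be a negative subsolution in $G$ with $u_1\not\equiv0$ on $\partial G$, and let $u_2$ be a supersolution. If $u_1\leq u_2$ on $\partial G$, then $u_1\leq u_2$ in $G$.
\end{itemize}
\end{proposition}

\begin{proof}
The maximum principle in small sets gives $w\leq th$ for large $t$. If this inequality holds for some $t>0$, it is strict in $G$, and the same principle allows us to decrease $t$. This proves (i). For (ii) take $L=L^{u_1}$, $h=-u_1$ and $w=u_1-u_2$.
\end{proof}

The next two lemmas give estimates which are uniform in $K$.

\begin{lemma}\label{holder}
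Let $K\geq4n$ and $a\geq 0$. Let $v$ be continuous with $\Mp(D^2v)\leq Ka$ in $B_{2\ell}$ in the viscosity sense. Then
$$
|v(x)-v(y)|\leq\big(\operatorname{osc}_{B_{2\ell}}v+8a\ell^2\big)\,(|x-y|/\ell)^{1/2}\quad\hbox{for }x,y\in B_\ell.
$$
\end{lemma}

\begin{proof}
With $r=|x-y|$ we have $\Mp(D^2(-r^{1/2}))=(K/4-N/2)r^{-3/2}>Kr^{-3/2}/8$. Hence $v(y)-(\operatorname{osc}v+8a\ell^2)(r/\ell)^{1/2}$ is a lower barrier for $v$ in $\{0<r<\ell\}$.
\end{proof}

We quote a special case of \cite[Theorem 1.1]{S}. Let $F(M,z,x)$ be continuous, nondecreasing in $M$, and equal to $\tr M+z$ for $\|M\|\leq\delta$. Then there is $c=c(n,\delta,\ell)>0$ such that every solution of $F(D^2w,w,x)=0$ in $B_\ell$ with $|w|\leq c$ satisfies $\|D^2w\|\leq\delta$ in $B_{\ell/2}$. No uniform ellipticity is required for $\|M\|>\delta$.

\begin{lemma}\label{savin}
Let $F_K$ be either $\Mp$ or $K^{-1}\Mm$, and let $F_K(D^2v_K)+v_K=0$ in an open set $G$. Suppose that $v_K\to v$ locally uniformly as $K\to\infty$, where $\Delta v+v=0$ and $D^2v<0$ in $G$. Then $v_K\to v$ in $C^2_{\rm loc}(G)$, and on each compact subset of $G$ we have $\Delta v_K+v_K=0$ for large $K$.
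\end{lemma}

\begin{proof}
Both operators coincide with the trace on negative definite matrices. Apply the quoted result to $w=v_K-v$ and $F(M,z,x)=F_K(D^2v(x)+M)+v(x)+z$.
\end{proof}

Finally, a positivity set which is far from the boundary cannot lie on one side of the origin.

\begin{lemma}\label{planes}
Let $u$ be a sign changing solution in $B_R$, with $u=0$ on $\partial B_R$ and $u<0$ for $R/4\leq|x|<R$.
\begin{itemize}
\item[(i)] If $u\geq u\circ\sigma_e$ in $B_R(e)$, then $u\equiv u\circ\sigma_e$.
\item[(ii)] The origin belongs to the closed convex hull of $\{u>0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $0\leq t\leq R/4$ put $w_t(x)=u(x)-u(\sigma_e(x)+2te)$ in $\Sigma_t=B_R\cap\{x\cdot e>t\}$. If $t>0$, the spherical part of $\partial\Sigma_t$ is reflected into $\{R/2\leq|x|<R\}$. So $w_t\geq0$ and $w_t\not\equiv0$ on $\partial\Sigma_t$.

Suppose that $w_0\not\equiv0$. The set of those $t$ for which $w_t\geq0$ in $\Sigma_t$ is closed and contains $0$. For such $t$ we have $w_t>0$ in $\Sigma_t$, so the set is also open, by the maximum principle in small sets. Thus $w_{R/4}>0$. The reflection of a point where $u>0$ is then a point outside $B_{R/4}$ where $u>0$, a contradiction.

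(ii) Otherwise $\{u>0\}\subset B_R(e)$ for some $e$. Then $u\circ\sigma_e<0$ in $B_R(e)$ by the strong maximum principle, and $u\circ\sigma_e\leq u$ there by Proposition \ref{comp}. By (i), $u$ is symmetric, which is impossible.
\end{proof}

\section{Radial solutions for large ellipticity ratio}\label{rad}

With $g(t)=\max\{t,Kt\}$, the radial form of \eqref{eq} is
\begin{equation}\label{ode}
g(u'')+\frac Nr\,g(u')+u=0.
\end{equation}
Let $\psi$ be the radial solution with $\psi(0)=-1$, and let $R_1$ be its first zero. Let $\phi$ be a radial solution with $\phi(0)>0$, and let $r_K<R_2$ be its first two zeros, see \cite{BEQ}. In the unit ball, $\la_1^-=R_1^2$ and $R_2^2$ is a nodal eigenvalue, so $R_1<R_2$. All limits in this section are taken as $K\to\infty$.

\smallskip
\noindent{\it Bounded values of $r$.} Let $J$ be the radial solution of $\Delta J+J=0$ with $J(0)=1$, and let $r_*$ be the first zero of $J''$. On $(0,r_*]$ we have $J'<0<J$. The function $f=-J'$ solves
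\begin{equation}\label{f}
(r^Nf')'=(N/r^2-1)\,r^Nf,
\end{equation}
and $f'(r_*)=0$, so that $r_*^2>N$. We will need the classical fact that
\begin{equation}\label{neu}
\Delta z+z=0\hbox{ in }B_{r_*},\quad z_r=0\hbox{ on }\partial B_{r_*}\quad\Longrightarrow\quad z=b\cdot DJ\hbox{ for some }b\in\R^n.
\end{equation}
To see it, expand $z$ in spherical harmonics. Degree $0$ is excluded by $J'(r_*)\neq0$. In degree $1$ the lowest Neumann eigenvalue is $1$, because $f>0$. In higher degrees it is therefore larger than $1$.

We normalize $\phi$ so that $\phi=J/|J'(r_*)|$ on $[0,r_*]$. Beyond $r_*$, and as long as $\phi'<0$, we have
$$K\phi''=-N\phi'/r-\phi>0.$$
Indeed, at a zero of the right hand side its derivative is $(N/r^2-1)\phi'>0$. Set $r_0=r_*+N/r_*$ and
$$
\phi_\infty=J/|J'(r_*)|\ \hbox{ on }[0,r_*],\qquad\phi_\infty(r)=r_0-r\ \hbox{ for }r\geq r_*.
$$
It follows that $r_K\to r_0$ and
\begin{equation}\label{inner}
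\phi\to\phi_\infty\ \hbox{ in }C^2_{\rm loc},\qquad K\phi''\to r+N/r-r_0>0\ \hbox{ locally uniformly in }(r_*,\infty).
\end{equation}

\smallskip
\noindent{\it Values of $r$ of order $\sqrt K$.} Put
$$\Phi_K(s)=-\phi(\sqrt Ks)/\sqrt K,\qquad\Psi_K(s)=-\psi(\sqrt Ks),\qquad S_i=R_i/\sqrt K.$$
From $s=r_*/\sqrt K$ up to its next critical point, $\Phi_K$ solves $\Phi_K''+\frac N{Ks}\Phi_K'+\Phi_K=0$. The integral of the coefficient $N/(Ks)$ over bounded intervals of this range is $O(K^{-1}\log K)$. Hence $\Phi_K$ is $C^1$ close to $\sin s$ there, the critical point tends to $\pi/2$, and
\begin{equation}\label{cos}
\phi'(r)+\cos(r/\sqrt K)\to0\quad\hbox{uniformly on }[r_*,\sqrt K].
\end{equation}
From the critical point up to $S_2$, the function $p=-\Phi_K'/\Phi_K$ is positive and solves
\begin{equation}\label{ric}
p'=p^2+\min\{1-Np/s,\ K(1-Np/s)\}.
\end{equation}
In this range $\Phi_K''$ has the sign of $p-s/N$.

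We define a $C^1$ function $\Phi$ as follows. On $[0,\pi/2]$ it is $\sin s$. It then solves $\Phi''+N\Phi'/s+\Phi=0$ up to the first zero $\rho>\pi/2$ of $\Phi''$. For $s\geq\rho$ it is $\Phi(\rho)e^{(\rho^2-s^2)/(2N)}$. Thus $\Phi>0$ on $(0,\infty)$ and, as a radial function,
\begin{equation}\label{helm}
\Delta\Phi+\Phi=0,\quad D^2\Phi<0\qquad\hbox{for }\pi/2<|x|<\rho.
\end{equation}
We have $\rho\geq r_*$. Otherwise $-\Phi'/\Phi$ and $-J'/J$ would solve the same Riccati equation on $[\pi/2,\rho]$, and we would get $-\Phi'/\Phi<-J'/J<\rho/N$ at $\rho$. In particular $\rho^2>N$, so $\rho$ is a simple zero of $\Phi''$ from the left, and $p$ reaches the line $s/N$ at a point $\rho_K\to\rho$.

On that line $p'=s^2/N^2>1/N$ for $s\geq\rho_K$, so $p$ stays above it. Comparing also with the line $(1+\eps)s/N$, where $0<\eps\leq1$, we obtain from \eqref{ric}
\begin{equation}\label{lines}
s/N\leq p\leq(1+\eps)s/N\quad\hbox{for }\rho_K\leq s\leq N\sqrt{\eps K}/2.
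\end{equation}
The function $\Psi_K$ equals $J$ on $[0,r_*]$, and $-\Psi_K'/\Psi_K$ satisfies the same bounds from $r_*$ on. Hence $\Phi_K\to\Phi$ locally uniformly, and $\Phi_K/\Psi_K$ tends to a positive constant locally uniformly on $[\rho,\infty)$.

\smallskip
\noindent{\it Large values of $r$.} Let $\nu=KN/2$, $S_0=\sqrt{\nu(\nu-1)/K}$ and $y=s^\nu\Phi_K$. On $[\rho_K,S_2]$ we have
$$
y''=K(S_0^2/s^2-1)\,y,
$$
and $y'(\rho_K)>0$ for large $K$. So $y$ is increasing on $[\rho_K,S_0]$ and concave on $[S_0,S_2]$. Sturm's comparison theorem gives $S_2\leq S_0+2$. Consequently, for $\rho_K\leq s<S_2$ and $\rho_K\leq s'\leq\min\{s,S_0\}$,
\begin{equation}\label{y}
y(s)\geq y(s')\,\frac{S_2-s}{S_2},\qquad0\leq p(s)\leq\frac\nu s+\frac1{S_2-s}.
\end{equation}

\begin{lemma}\label{radgap}
We have $R_1\sim NK/2$ and $R_2^2-R_1^2\leq C^KK^{-NK/2}$.
\end{lemma}

\begin{proof}
The function $\tilde y=s^\nu\Psi_K$ solves the same equation as $y$ on $[r_*,S_1]$, and $S_0<S_1<S_2\leq S_0+2$. This gives the first assertion. The Wronskian of $y$ and $\tilde y$ is constant on $[\rho+1,S_1]$, and at $\rho+1$ its modulus is at most $C^K$. At $S_1$, by concavity, its modulus is
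$$|\tilde y'(S_1)|\,y(S_1)\geq\tilde y(S_0)\,y(S_0)\,(S_2-S_1)/4.$$
By \eqref{lines} with $\eps=1$, both $y(S_0)$ and $\tilde y(S_0)$ are at least $cS_0^\nu e^{-S_0^2/N}\geq C^{-K}K^{\nu/2}$. Hence $S_2-S_1\leq C^KK^{-\nu}$.
\end{proof}

\section{Asymptotic shape of the low nodal eigenfunctions}\label{shape}

In this section and the next we fix a sequence $K\to\infty$ and functions $u=u_K$ such that
\begin{equation}\label{hyp}
u\hbox{ is a sign changing solution in }B_R,\qquad u=0\hbox{ on }\partial B_R,\qquad R\leq R_2.
\end{equation}
The radius $R$ depends on $K$, and $R>R_1$. We pass to subsequences without further mention. Put $S=R/\sqrt K$ and
$$V_K(x)=-u(\sqrt Kx)/\sqrt K,$$
so that $K^{-1}\Mm(D^2V_K)+V_K=0$ in $B_S$.

Let $M(s)=\max_{\partial B_s}V_K^+$. Proposition \ref{comp}(ii), applied in balls and in annuli, shows that
\begin{equation}\label{mono}
\begin{array}{l}
M/\Psi_K\hbox{ is nondecreasing on }(0,S_1),\\[.5ex]
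M/\Phi_K\hbox{ is nonincreasing on }(r_K/\sqrt K,S).
\end{array}
\end{equation}
In particular $M(\rho)>0$, since otherwise $u\geq0$. We normalize $u$ by $M(\rho)=\Phi_K(\rho)$. The goal of the section is the following statement.

\begin{proposition}\label{conv}
The sets $\{u>0\}$ are uniformly bounded. Moreover $V_K\to\Phi$ locally uniformly in $\R^n\setminus\{0\}$, and there is $\xi\in\R^n$ such that $u\to\phi_\infty(|\cdot-\xi|)$ locally uniformly in $\R^n$.
\end{proposition}

We proceed from the boundary towards the center.

\begin{lemma}\label{outer}
Let $\delta>0$. Then $V_K/\Phi_K\to1$ uniformly on $E=\{\rho+\delta\leq|x|\leq S_2-3/K\}$. For large $K$ we have $u<0$ in $\{(\rho+\delta)\sqrt K\leq|x|<R\}$.
\end{lemma}

\begin{proof}
Let $z=V_K/\Phi_K$. By \eqref{mono}, $z\leq1$ for $|x|\geq\rho$, and the maximum of $z$ on $\partial B_{\rho+\delta}$ tends to $1$. By Lemma \ref{radgap}, $S>S_2-1/K$.

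For $r>\rho_K\sqrt K$ the matrix of $L^\phi$ has eigenvalue $1$ in the radial direction and $K$ in the tangential ones. In polar coordinates $x=s\omega$, the inequality $L^\phi u\leq0$ therefore reads
$$
\partial_s(y^2z_s)+Ky^2s^{-2}\Delta_\omega z\geq0\quad\hbox{for }\rho_K<s<S.
$$
Multiply by $\chi^2z^+$, where the cutoff $\chi(s)$ vanishes for $s\leq\rho+\delta/4$ and equals $1$ for $s\geq\rho+\delta/2$, and integrate in $ds\,d\omega$. The boundary term $s^{2\nu}z^+(\Phi_K\partial_sV_K-V_K\Phi_K')$ tends to zero as $s\to S$, both when $S<S_2$ and when $S=S_2$. We get
$$
\iint\chi^2y^2|Dz^+|^2\,ds\,d\omega\leq4\iint(\chi')^2y^2\,ds\,d\omega\leq C\,y(\rho+\delta/2)^2.
$$
Now $y(\rho+\delta)\geq e^{cK}y(\rho+\delta/2)$, and $y\geq K^{-2}y(\rho+\delta)$ on $E$ by \eqref{y}. The radius and the Poincar\'e constant of $E$ are bounded by powers of $K$. Hence $z^+$ differs from a constant by at most $e^{-cK}$ in $L^2(E)$.

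On the other hand, $\Mp(D^2(-V_K^+))\leq KV_K^+$ in the viscosity sense. By \eqref{y}, $|D\log\Phi_K|\leq CK$ on the balls $B_{2/K}(x)$ with $x\in E$. Lemma \ref{holder} on these balls gives $|z^+(x)-z^+(x')|\leq C(K|x-x'|)^{1/2}$ in $E$. The two estimates imply that the oscillation of $z^+$ on $E$ tends to zero. This proves the first claim.

It remains to consider the shell $R'<|x|<R$, where $R'=R_2-3/\sqrt K$. There $1-(|x|-R')^2$ is a positive supersolution, and $u\leq0$ on the boundary. So $u<0$ in the shell, by Proposition \ref{comp}(i) and the strong maximum principle.
\end{proof}

Since $\Mp$ is convex, $\bar u$ is a supersolution. So $(\bar u/\phi)^+$ is nonincreasing on $(r_K,R)$, as in \eqref{mono}. By Lemma \ref{outer},
\begin{equation}\label{mean}
\bar u\leq(1-o(1))\,\phi\quad\hbox{uniformly on }[r_K,(\rho+1)\sqrt K].
\end{equation}

By \eqref{mono} and Lemma \ref{holder}, $V_K^+$ converges locally uniformly in $\R^n$ to a function $V\geq0$. We know that $V=\Phi$ outside $B_\rho$ and that $\bar V\geq\Phi$. For a constant matrix $0\leq P\leq I$, the matrix $I+(K-1)P$ defines an admissible operator. In the limit we get $\tr(PD^2V)+V\geq0$ in the sense of distributions. Thus $\Delta V+V\geq0$, and $V''+V\geq0$ along every line. In particular $V$ is locally semiconvex, and
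\begin{equation}\label{ray}
V(x_0)=0,\ |\omega|=1\quad\Longrightarrow\quad\frac{V(x_0+t\omega)}{\sin t}\hbox{ is nondecreasing for }0<t<\pi.
\end{equation}

\begin{lemma}\label{zeros}
All zeros of $V$ lie in the open ball $B_{\pi/2}$.
\end{lemma}

\begin{proof}
Suppose that $V(x_0)=0$ with $\pi/2\leq|x_0|<\rho$, and let $\ell=\rho-|x_0|$. If $\ell<\pi$, then \eqref{ray} with $\omega=x_0/|x_0|$ gives $\cot\ell\leq\Phi'(\rho)/\Phi(\rho)=-\rho/N$. So in all cases $\ell\geq\pi/2+\arctan(\rho/N)$, and
\begin{equation}\label{rholow}
\rho\geq\pi+\arctan(\pi/N).
\end{equation}

The function $f=-\Phi'$ is a positive solution of \eqref{f} on $[\rho/2,\rho]$ with $f'(\rho)=0$. Hence
$$\int_{\rho/2}^\rho\big((h')^2+Nh^2/s^2\big)s^Nds\geq\int_{\rho/2}^\rho h^2s^Nds\quad\hbox{whenever }h(\rho/2)=0.$$
The choice $h(\rho t)=t-2^{-n}t^{-N}$ gives
$$
\rho^2\leq(1-2^{-n})(1+N2^{-n})\Big/\int_{1/2}^1(t-2^{-n}t^{-N})^2\,t^Ndt.
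$$
For $n=2,\dots,8$ the right hand side is less than $10.4$, $9.5$, $9.1$, $9.1$, $9.4$, $9.9$, $10.6$ respectively. This contradicts \eqref{rholow}, which gives $\rho>3.5$ in these dimensions.

So $n\geq9$. The last integral is at least $\frac1{n+2}-2^{-n}$, and $2(n+1)(n+2)\leq2^n$. It follows that $\rho^2\leq n+3$. The function $-J'/J$ solves $p'=1+p^2-Np/s$, and $s/(n-2)$ is a strict supersolution of this equation for $s^2<2(n-2)$. Therefore $J>0$ on $[0,\rho]$ and
\begin{equation}\label{Jb}
0\leq-\frac{J'}{J}\leq\frac s{n-2}\ \hbox{ on }[0,\rho],\qquad J(\rho)^2\geq e^{-12/7},\qquad\frac\rho{n-2}<\frac12.
\end{equation}

Let $a=\Phi(\rho)/J(\rho)$ and $d=J-V/a$. Then $\Delta d+d\leq0$ in $B_\rho$ and $d=0$ on $\partial B_\rho$. Since $J>0$, the maximum principle shows that $d$ is nonnegative, and hence superharmonic. On $[\pi/2,\rho]$ we have
$$s^N(\Phi'J-\Phi J')=(\pi/2)^N|J'(\pi/2)|\in\big(0,(\pi/2)^n/n\big].$$
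Thus $\Phi/J$ increases and $a\geq1$. By the semiconvexity of $V$, the inner normal derivative of $d$ on $\partial B_\rho$ is at most
$$
\frac{\Phi'(\rho)}a-J'(\rho)\leq\frac{\pi}{2nJ(\rho)}\Big(\frac\pi{2\rho}\Big)^N=:b.
$$

Put $\tau=|x_0|/\rho$, $t=|x-x_0|$ and $t_1=\frac\pi2(1-\frac\tau2)<\ell$. Let $k\geq0$ be the largest number for which
$$d\geq k\,(t^{1-N}-\ell^{1-N})/(N-1)$$
on $\{t=t_1\}$, and let $\hat x$ be a point of that sphere where equality holds. The inequality extends to $\{t_1\leq t\leq\ell\}$. At the point where $\partial B_\ell(x_0)$ touches $\partial B_\rho$ it gives $k\ell^{-N}\leq b$. At $\hat x$, together with \eqref{ray} and \eqref{Jb}, it gives the following bounds for the right derivative in $t$:
$$
J(\hat x)\cot t_1-\frac{kt_1^{-N}}{N-1}\leq\frac{V(\hat x)}a\cot t_1\leq\frac{\partial_tV(\hat x)}a\leq J(\hat x)\frac{|x_0|}{n-2}+kt_1^{-N}.
$$
We have $\cot t_1\geq\pi\tau/4$, $J(\hat x)\geq J(\rho)$ and $\pi/2\leq\tau\rho$. We conclude that
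$$
J(\rho)^2\Big(\frac\pi4-\frac\rho{n-2}\Big)\leq\frac\rho{n-2}\Big(\frac{1-\tau}{1-\tau/2}\Big)^N\leq\frac12\exp\Big(-\frac{N\tau}2-\frac{3N\tau^2}8\Big).
$$
The left hand side exceeds $0.05$ by \eqref{Jb}. Since $\tau\geq\pi/(2\sqrt{N+4})$ and $N\geq8$, the right hand side is less than $e^{-2.4}/2<0.05$. This is a contradiction.
\end{proof}

\begin{lemma}\label{middle}
We have $V=\Phi$ in $\R^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{zeros} and \eqref{ray}, the zero set of $V$ is convex. Lemma \ref{planes} applies to $u$, by Lemma \ref{outer} and since $R\sim NK/2$. The sets $K^{-1/2}\{u>0\}$ are uniformly bounded and their limit points are zeros of $V$. Hence $V(0)=0$.

Let $m$ be the maximum of $V/\Phi$ on $\{\pi/2\leq|x|\leq\rho\}$, and suppose that $m>1$. Then $m\Phi-V$ is nonnegative and superharmonic in this annulus, and positive on $\partial B_\rho$. So it vanishes at a point of $\partial B_{\pi/2}$, where its radial derivative is positive by Hopf's lemma. Since $\Phi'(\pi/2)=0$, this contradicts \eqref{ray}. Thus $V\leq\Phi$ in the annulus, and also in $B_{\pi/2}$ by \eqref{ray}. Since $\bar V\geq\Phi$, equality holds.
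\end{proof}

At the last scale we need a rigidity result for concave functions.

\begin{lemma}\label{rigid}
Let $U$ be concave in $\R^n$, with $U(x)\geq-|x|$ and $\bar U(r)\leq r_0-r$ for $r>r_0$. Assume that $\Delta\varphi(x)+U(x)\geq0$ whenever $\varphi$ is smooth, $U-\varphi$ has a local maximum at $x$, and $D^2\varphi(x)<0$. Then $U=\phi_\infty(|\cdot-\xi|)$ for some $\xi\in\R^n$.
\end{lemma}

\begin{proof}
Concavity and the lower bound imply that $U$ is $1$--Lipschitz. Let
$$W(p)=\sup_x\,(U(x)+p\cdot x)\geq0.$$
For $|\omega|=1$ the Lipschitz bound gives $W(\omega)\leq\liminf_{r\to\infty}(U(r\omega)+r)$. By Fatou's lemma, $\bar W(1)\leq r_0$. So the convex function $W$ is finite in $B_1$, and $\bar W\leq r_0$ on $[0,1)$.

Let $W$ be twice differentiable at $p\in B_1$, and put $x=DW(p)$, so that $U(x)=W(p)-p\cdot x$. For $\eps>0$ let $Q=(D^2W(p)+\eps I)^{-1}$. For small $h$,
$$
U(x+h)\leq W(p+Qh)-(p+Qh)\cdot(x+h)\leq U(x)-p\cdot h-\tfrac12\,Qh\cdot h.
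$$
Hence $\tr Q\leq U(x)$. Letting $\eps\to0$, we get
$$
D^2W>0,\qquad\tr\big((D^2W)^{-1}\big)\leq W-p\cdot DW\qquad\hbox{a.e. in }B_1.
$$
We average this inequality over rotations. The singular part of the Hessian measure of $W$ is nonnegative, and $A\mapsto\tr(A^{-1})$ is strictly decreasing and strictly convex on positive definite matrices. Therefore
\begin{equation}\label{jensen}
\frac1{\bar W''}+\frac{Nt}{\bar W'}=\tr\big((D^2\bar W)^{-1}\big)\leq\bar W-t\bar W'\quad\hbox{for a.e. }t=|p|\in(0,1).
\end{equation}

In particular $\bar W$ is uniformly convex. So $v(r)=\inf_{0\leq t<1}(\bar W(t)-tr)$ is a concave $C^{1,1}$ function on $[0,\infty)$, with
$$v(0)>0,\qquad v'(0)=0,\qquad-1\leq v'\leq0,\qquad v(r_0)\leq0.$$
For almost every $r$, either $v''(r)=0$, or \eqref{jensen} holds at $t=-v'(r)$, with $\bar W'(t)=r$ and $\bar W''(t)=-1/v''(r)$. Thus $-v''\leq(v+Nv'/r)^+$. Up to the first zero of $v$, the polar angle $\vartheta$ of the vector $(v,-v')$ then satisfies
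$$
\vartheta'\leq\sin^2\vartheta+\cos\vartheta\,\Big(\cos\vartheta-\frac Nr\sin\vartheta\Big)^+,\qquad\vartheta(0)=0.
$$
The corresponding angle $\vartheta_\infty$ of $\phi_\infty$ satisfies this with equality, and first reaches $\pi/2$ at $r_0$. The comparison principle applies, because the singular term is decreasing in $\vartheta$ near $r=0$. Hence $\vartheta\leq\vartheta_\infty$, and a strict inequality at one point persists for larger $r$. Since $v(r_0)\leq0$, we must have $\vartheta=\vartheta_\infty$, that is, $v=c\,\phi_\infty$ on $[0,r_0]$. By \eqref{jensen}, $-v'$ takes almost every value in $(0,1)$ at points where $v>0$. So $c=1$.

Thus $\bar W$ is the transform of $\phi_\infty$. It is smooth in $B_1$ and gives equality in \eqref{jensen}. By the strict monotonicity and convexity of $\tr(A^{-1})$, the Hessian measure of $W$ has no singular part and $D^2W=D^2\bar W$ almost everywhere. Hence $W=\bar W+\xi\cdot p$ for some $\xi$, and $U(x)=\inf_{|p|<1}(W(p)-p\cdot x)=\phi_\infty(|x-\xi|)$.
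\end{proof}

\begin{proof}[Proof of Proposition \ref{conv}]
The convergence of $V_K$ follows from Lemma \ref{middle}. Let $D$ be the closure of $\{u>0\}$ and $d=\max_D|x|$. The same lemma gives $d=o(\sqrt K)$.

On $(0,1/4)$ the function $f(s)=s^{1-N/K}-s^2$ is increasing and concave, and $f''+\frac N{Ks}f'+f\leq0$. Fix $\delta<1/4$ and $x_0\in D$. Then
$$-(1-\delta)^{-1}\sqrt K\,f(|x-x_0|/\sqrt K)$$
is a negative subsolution in $\{0<|x-x_0|<\delta\sqrt K\}$. Since $\sin\delta<\delta$, it lies below $u$ on the boundary of this set for large $K$. By Proposition \ref{comp},
\begin{equation}\label{cone}
u(x)\geq-(1-\delta)^{-1}K^{N/(2K)}|x-x_0|^{1-N/K}\quad\hbox{for }x_0\in D,\ |x-x_0|\leq\delta\sqrt K.
\end{equation}

Suppose that $d\to\infty$. The functions $v_K(x)=\min\{u(dx),0\}/d$ are locally bounded by \eqref{cone}, and $\Mp(D^2v_K)\leq d^2|v_K|=o(K)$ locally. By Lemma \ref{holder} they converge locally uniformly, and the limit $v$ is concave. Let $P$ be the Hausdorff limit of $D/d$. Since $\delta$ is arbitrary in \eqref{cone}, we have $v(x)\geq-|x-x_0|$ for $x_0\in P$. By concavity the same holds for $x_0$ in the convex hull of $P$. This hull contains a unit vector, and it contains the origin by Lemma \ref{planes}. Hence $\bar v(1)>-1$. But \eqref{mean} and \eqref{cos} give $\bar v(1)\leq-1$. This contradiction shows that $d\leq d_0$ for some $d_0$ independent of $K$.

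By \eqref{cone}, $u$ is locally bounded below. There is a zero of $u$ within distance $2d_0$ of its maximum point, so Lemma \ref{holder} with $\ell=8d_0$ gives $\max u\leq\frac12(\max u+C)$. Hence $u$ is locally bounded, and it converges locally uniformly to a function $U$. As above, $U$ is concave and $U\geq-|x|$. The bound on $\bar U$ in Lemma \ref{rigid} follows from \eqref{mean}. The last hypothesis of that lemma follows from \eqref{eq}, since $\Mp$ is the trace on negative definite matrices. Lemma \ref{rigid} completes the proof.
\end{proof}

\section{Radial symmetry of the second eigenfunction}\label{sym}

We now turn the approximate symmetry of Proposition \ref{conv} into an exact one. Fix $\pi/2<s_0<s_1<s_2<\rho$, and let $\Gamma_i=\partial B_{s_i\sqrt K}$. Let $\eta>0$ be small, depending only on $n$, and put $r_\pm=r_*\pm\eta$ and $r_1=r_0+1$. All statements below hold for large $K$. By Proposition \ref{conv} and the strong maximum principle, $u<0$ in $B_R\setminus B_{r_1}(\xi)$.

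Our barriers are the solutions $\phi_\tau$ of \eqref{ode} with $\phi_\tau(r_+)=\phi(r_+)+\tau$ and $\phi_\tau'(r_+)=\phi'(r_+)$.

\begin{lemma}\label{family}
There is $\tau_0>0$, independent of $K$, such that for $0<|\tau|\leq\tau_0$ the function $Y=(\phi_\tau-\phi)/\tau$ satisfies $|Y|\leq2$ on $[r_-,s_2\sqrt K]$ and $Y\geq1/2$ on $[r_-,r_1]$.
\end{lemma}

\begin{proof}
We have $aY''+bNY'/r+Y=0$ with $a(r),b(r)\in[1,K]$, and $Y(r_+)=1$, $Y'(r_+)=0$. Here $a=K$ where both solutions are convex, and $b=1$ where both are decreasing. For small $\eta$ and $\tau_0$, a continuity argument gives $b=1$ and $|Y-1|\leq1/2$ on $[r_-,r_+]$.

On $[r_+,s_2\sqrt K]$ we have $K\phi''\geq c$. This follows from \eqref{inner} for $r\leq r_1$, from $K\phi''\geq|\phi|$ up to the minimum point of $\phi$, and from \eqref{helm} beyond it. As long as $\phi_\tau$ is convex too, $KY'^2+Y^2$ is nonincreasing, and hence at most $1$. Then $b=1$ for $r\leq\sqrt K$ by \eqref{cos}, while $b|Y'|/r\leq1$ for $r\geq\sqrt K$. So $K|Y''|\leq C$. If $\tau_0$ is small, $\phi_\tau$ therefore remains convex on the whole interval, and both bounds follow from $KY'^2+Y^2\leq1$.
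\end{proof}

For $e\in S^{n-1}$ let $w_e=u-u\circ\sigma_e$, so that $L^uw_e\geq0$. We measure the asymmetry of $u$ by
$$
m_i(e)=\max_{\Gamma_i\cap\{x\cdot e\geq0\}}\frac{w_e}{|u|}=\max_{\Gamma_i\cap\{x\cdot e\geq0\}}\Big(\frac{u\circ\sigma_e}u-1\Big)\geq0.
$$

\begin{lemma}\label{decay}
We have $w_e\leq m_1(e)|u|$ in $B_R(e)\setminus B_{s_1\sqrt K}$. Moreover $m_1(e)\leq\theta\,m_0(e)$, where $\theta<1$ is independent of $K$ and $e$.
\end{lemma}

\begin{proof}
The first claim is Proposition \ref{comp}(i) with $L=L^u$, $h=-u$ and $w=w_e+m_1(e)u$. It gives $m_2(e)\leq m_1(e)$.

By \eqref{helm} and Lemma \ref{savin}, in the annulus $\{s_0\leq|x|\leq s_2\}$ we have $\Delta V_K+V_K=0$ and $V_K\to\Phi$ in $C^2$. So $q=V_K\circ\sigma_e/V_K-1$ solves
$$\Delta q+2D\log V_K\cdot Dq=0,$$
with a uniformly bounded drift. Let $m=\max\{m_0(e),m_2(e)\}$. The function $m-q$ is nonnegative in the half annulus and equals $m$ on the flat part of its boundary. A boundary barrier and Harnack's inequality give $m-q\geq(1-\theta)m$ on the half sphere of radius $s_1$. Thus $m_1(e)\leq\theta\max\{m_0(e),m_1(e)\}$, and the second claim follows.
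\end{proof}

The next lemma reduces the symmetry of $u$ to an inequality in a ball where the equation is linear.

\begin{lemma}\label{core}
If $w_e\leq0$ in $B_R(e)\cap\overline{B_{r_-}(\xi)}$, then $w_e\equiv0$.
\end{lemma}

\begin{proof}
Let $\gamma=\tau_0/(4\phi_\infty(0))$ and $G=B_{s_1\sqrt K}\setminus\overline{B_{r_-}(\xi)}$, and put
$$h=\phi_{\tau_0}(|x-\xi|)-(1+\gamma)u.$$
Then $L^uh\leq0$ in $G$. By Lemma \ref{family} and Proposition \ref{conv}, $h\geq\tau_0/4-o(1)$ for $r_-\leq|x-\xi|\leq r_1$, and $h/|u|\to\gamma$ uniformly on $\Gamma_0\cup\Gamma_1$. In $G\setminus B_{r_1}(\xi)$ we have $u<0$, so the maximum principle holds there for $L^u$. Hence $h>0$ on all of $\overline G$.

Proposition \ref{comp}(i), applied in the components of $G\cap B_R(e)$, now gives
$$w_e\leq m_1(e)\Big(\max_{\Gamma_1}\frac{|u|}h\Big)\,h\quad\hbox{in }G\cap B_R(e).$$
On $\Gamma_0$ this yields $m_0(e)\leq(1+o(1))\,m_1(e)$. By Lemma \ref{decay}, $m_1(e)=0$, and then $w_e\leq0$ in all of $B_R(e)$. We conclude by Lemma \ref{planes}(i), used with $-e$.
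\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that, for large $K$, every $u$ satisfying \eqref{hyp} is a positive multiple of $\phi$. Indeed, then $\Lambda_2=R_2^2$, the nodal sphere in the unit ball has radius $r_K/R_2\sim2r_0/(NK)$, and \eqref{gap} is Lemma \ref{radgap}. So we suppose that no $u$ in our sequence is a positive multiple of $\phi$, and we look for a contradiction.

\smallskip
\noindent{\it Step 1: $\xi=0$.} By Lemma \ref{savin}, $u$ converges in $C^2_{\rm loc}(B_{r_*}(\xi))$. Suppose that $\xi\neq0$, and let $e=-\xi/|\xi|$. Then
$$|x-\xi|^2-|\sigma_e(x)-\xi|^2=4|\xi|\,x\cdot e,$$
and $\phi_\infty'(r)/r\leq-c$ on $(0,r_-]$. Hence $w_e/(x\cdot e)\leq-c|\xi|$ on the set $B_R(e)\cap\overline{B_{r_-}(\xi)}$, which may be empty. By Lemma \ref{core}, $w_e\equiv0$. In the limit this gives $\sigma_e(\xi)=\xi$, which is false.

\smallskip
\noindent{\it Step 2: a linear estimate.} We multiply $u$ by a factor tending to $1$, so that $\min_{\Gamma_1}u/\phi=1$. Put
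$$
\kappa=\max_{|x|\leq r_1}|u-\phi|,\qquad m=\max_em_1(e)=\max_{\Gamma_1}\frac u\phi-1.
$$
Both numbers tend to zero. By Lemma \ref{family}, $\phi_{-2\kappa}\leq u\leq\phi_{2\kappa}$ on $\partial B_{r_1}$. Moreover $\phi_{\pm2\kappa}<0$ on $[r_1,s_1\sqrt K]$, and $\phi_{\pm2\kappa}/\phi=1+O(\kappa/\sqrt K)$ on $\Gamma_0\cup\Gamma_1$. Proposition \ref{comp}(ii) gives
$$
(1+m)\Big(1+\frac{C\kappa}{\sqrt K}\Big)\phi_{-2\kappa}\leq u\leq\Big(1-\frac{C\kappa}{\sqrt K}\Big)\phi_{2\kappa}\quad\hbox{for }r_1\leq|x|\leq s_1\sqrt K.
$$
Thus $m_0(e)\leq m+C\kappa/\sqrt K$ for all $e$, and Lemma \ref{decay} yields $m\leq C\kappa/\sqrt K$. Since $|\phi|\leq C\sqrt K$, it follows that
\begin{equation}\label{lip}
|u-\phi|\leq C\kappa\quad\hbox{in }B_{s_1\sqrt K}.
\end{equation}
If $\kappa=0$, then $u=\phi$ in this ball and $m=0$. By Lemma \ref{decay}, $u$ is then radial outside the ball as well, so $u=\phi$. Hence $\kappa>0$.

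\smallskip
\noindent{\it Step 3: linearization.} Let $z_K=(u-\phi)/\kappa$. By \eqref{lip} and Lemma \ref{savin}, $z_K\to z$ in $C^2_{\rm loc}(B_{r_*})$, where $\Delta z+z=0$. Write $r=|x|$. Since $\eta$ is small, there is a unique smooth solution of
$$
\Delta\zeta+\zeta=0\ \hbox{ for }r_-<r<r_*,\qquad\zeta=z\ \hbox{ for }r=r_-,\qquad\zeta_r=0\ \hbox{ for }r=r_*.
$$
We extend it by $\zeta(x)=\zeta(r_*x/r)$ for $r\geq r_*$. We claim that $z_K\to\zeta$ locally uniformly in $\{r\geq r_-\}$.

Define
$$
\chi=\left\{\begin{array}{ll}1+2\eta(r-r_*)-(r-r_*)^2&\hbox{for }r_-\leq r\leq r_*,\\[.5ex]1+\eta\log(1+r-r_*)&\hbox{for }r\geq r_*.\end{array}\right.
$$
Then $\chi>0$, and $\Delta\chi+\chi<0$ for $r_-<r<r_*$. Let $z^*(x)=\limsup_{K\to\infty,\,x'\to x}z_K(x')$. This function is upper semicontinuous, and it is bounded in $\R^n$ by \eqref{lip}. Suppose that
$$t=\sup_{r\geq r_-}\,(z^*-\zeta)/\chi>0.$$
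Since $\chi\to\infty$, the supremum is attained at some $\hat x$. The boundary condition at $r_-$ and the strict inequality for $\chi$ show that $|\hat x|\geq r_*$.

If $|\hat x|>r_*$, let $\varphi=\zeta+t\chi+|x-\hat x|^4$. If $|\hat x|=r_*$, let
$$
\varphi=\zeta(r_*x/r)+t\big(1+\tfrac32\eta(r-r_*)\big)-A(r-r_*)^2+|x-\hat x|^4,
$$
with $A>0$ arbitrary. In both cases $\varphi$ is smooth near $\hat x$ and touches $z^*$ strictly from above at $\hat x$. In the second case this is due to the corner of $\chi$ and to the condition $\zeta_r=0$. So $z_K-\varphi$ has local maxima at points $x_K\to\hat x$. There
$$
\Mp(D^2\phi+\kappa D^2\varphi)-\Mp(D^2\phi)\geq\phi-u\geq-C\kappa.
$$

By \eqref{inner}, the radial eigenvalue $\phi''$ of $D^2\phi(x_K)$ tends to $0$, and the other eigenvalues tend to $-1/|\hat x|$. The largest eigenvalue of $D^2\phi+\kappa D^2\varphi$ is therefore $\phi''+\kappa(\varphi_{rr}(\hat x)+o(1))$. The others remain negative, and their sum changes by $\kappa(\Delta\varphi-\varphi_{rr})(\hat x)+o(\kappa)$. Hence
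\begin{equation}\label{quot}
\frac{g\big(\phi''+\kappa(\varphi_{rr}(\hat x)+o(1))\big)-g(\phi'')}\kappa\geq-C-(\Delta\varphi-\varphi_{rr})(\hat x)-o(1).
\end{equation}

If $|\hat x|=r_*$, the left hand side is at most $-2A+o(1)$, because $g'\geq1$. The limit of the right hand side does not depend on $A$, so we get a contradiction for large $A$. If $|\hat x|>r_*$, then $\varphi_{rr}(\hat x)=t\chi''<0$, and $K\phi''\geq c$ by \eqref{inner}. The left hand side of \eqref{quot} is then at most
$$-\min\{K\phi''/\kappa,\ K|\varphi_{rr}(\hat x)|/2\},$$
which tends to $-\infty$. This is again a contradiction. So $z^*\leq\zeta$.

The lower limit is treated in the same way, by touching it from below with $\zeta-t\chi$ and reversing the signs of the added terms. The inequality \eqref{quot} is reversed, with $C$ in place of $-C$. Its left hand side is at least $2A-o(1)$ if $|\hat x|=r_*$, and it equals $K(t|\chi''|+o(1))$ if $|\hat x|>r_*$. This proves the claim.

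\smallskip
\noindent{\it Step 4: conclusion.} By Step 3, $z$ solves the Neumann problem in \eqref{neu}. Also $z\not\equiv0$, because $z_K$ converges uniformly on $\overline{B_{r_1}}$ and $\max_{\overline{B_{r_1}}}|z_K|=1$. So $z=c\,e\cdot DJ$ for some $c>0$ and $e\in S^{n-1}$. Since $\phi$ is radial,
$$
\frac{w_e}{\kappa\,x\cdot e}\to2c\,\frac{J'(r)}r<0\quad\hbox{uniformly in }B_R(e)\cap\overline{B_{r_-}}.
$$
Thus $w_e<0$ in this set for large $K$, which contradicts Lemma \ref{core}.
\end{proof}

\section{Nonradial eigenfunctions and further spectral properties}\label{nonrad}

Here $B$ is a ball or an annulus, and we return to problem \eqref{ev}. We use the following characterization, due to Brock, see \cite[Lemma 4.2]{BLP}. A continuous function $u$ is foliated Schwarz symmetric if and only if, for every $e$, the function $u-u\circ\sigma_e$ does not change sign in $B(e)$. It is so with respect to $e_1=(1,0,\dots,0)$ if and only if it belongs to
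$$
\mathcal C=\{u\in C(\overline B):\ u\geq u\circ\sigma_e\hbox{ in }B(e)\hbox{ whenever }e\cdot e_1\geq0\}.
$$
This closed convex cone contains $x_1$ and all radial functions. For the existence proof we combine the fixed point index in cones, see \cite{D}, with the homotopy in the ellipticity constants used in \cite{BEQ}.

\begin{proof}[Proof of Theorem \ref{second}]
(i) Let $Tf$ be the solution of $-\Mp(D^2u)=f$ in $B$ with $u=0$ on $\partial B$. The map $T$ is compact on $C(\overline B)$ and depends continuously on $K$. By comparison in the half domains, it maps $\mathcal C$ into itself.

As the ellipticity ratio runs over $[1,K]$, the eigenvalue $\la_1^-$ varies continuously, and there is $\delta>0$ such that $(\la_1^-,\la_1^-+\delta]$ never contains an eigenvalue, see \cite[Section 2]{BEQ}. Put $\la_0=\la_1^-+\delta$. The index of $\la_0T$ on the unit ball of $\mathcal C$ can then be computed for the Laplacian. In that case, let $\Pi$ be the $L^2$ projection on the first eigenfunction. The maps $\la_0((1-s)T+s\Pi T)$, $0\leq s\leq1$, preserve $\mathcal C$ and have no nonzero fixed point. The last of them takes its values in a line, on which it is a dilation by a factor larger than $1$. So the index is $-1$.

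For $\eps>0$ consider the equation
$$u=T(\la u+\eps x_1),\qquad u\in\mathcal C.$$
If $u$ solves it, then $w=u-u\circ\sigma_{e_1}\geq0$ satisfies $\Mm(D^2w)+\la w\leq-2\eps x_1$ in $B(e_1)$. Thus $w>0$, and $-w$ is a negative subsolution for $\Mp+\la$ in $B(e_1)$. This forces $\la\leq\tilde\la_1^-$. So the index on the unit ball is $0$ for $\la>\tilde\la_1^-$, while it is $-1$ for $\la=\la_0$ and small $\eps$. Hence there are solutions $u_\eps$ with $\|u_\eps\|_\infty=1$ and $\la_0\leq\la_\eps\leq\tilde\la_1^-$. Along a sequence $\eps\to0$ they converge, uniformly and in $C^2_{\rm loc}(B)$, to an eigenfunction $u\in\mathcal C$. Its eigenvalue lies in $[\la_0,\tilde\la_1^-]$, so $u$ changes sign.

Suppose that $u$ is radial. It has at least two critical radii, counting $0$ if $B$ is a ball, and $u''\neq0$ at each of them by uniqueness for the radial equation. Let $a<b$ be consecutive critical radii, and assume first that $u'<0$ on $(a,b)$. Let $G$ be an annulus slightly larger than $\{a<|x|<b\}$, or a ball if $a=0$, so that $u'>0$ on $\partial G$. For small $t$ put
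$$
v_t(x)=u_\eps(x+te_1)-u_\eps(\sigma_{e_1}(x)+te_1),\qquad x\in G(e_1).
$$
As $(\eps,t)\to0$, we have $\partial_tv_t/x_1\to2u'(|x|)/|x|$ uniformly on the spherical part of $\partial G(e_1)$. So there is $t_0>0$, independent of small $\eps$, such that $v_t\geq0$ on $\partial G(e_1)$ for $0\leq t\leq t_0$. Moreover $\Mm(D^2v_t)+\la_\eps v_t\leq-2\eps x_1<0$, and $v_0>0$. The continuity argument of Lemma \ref{planes} gives $v_t\geq0$ in $G(e_1)$ for all these $t$. Let $\eps\to0$, divide by $t$, and let $t\to0$. We get $u'\geq0$ in $G$, a contradiction. If $u'>0$ on $(a,b)$, the same argument applies with negative $t$. Hence $u$ is not radial.

(ii) By \cite[Theorem 5.3]{BLP}, $\Lambda_2\geq\tilde\la_1^+$, and a nodal eigenfunction $u$ with eigenvalue $\tilde\la_1^+$ cannot be radial. Suppose that such a function exists. Then $w=u-u\circ\sigma_e$ is positive somewhere in $B(e)$, for some $e$. It vanishes on $\partial B(e)$ and satisfies $\Mp(D^2w)+\tilde\la_1^+w\geq0$. By \cite[Proposition 2.3]{BLP}, it is a positive principal eigenfunction in $B(e)$.

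Since $w$ is odd and of class $C^2$, on $H=B\cap\{x\cdot e=0\}$ we have $D^2w=e\otimes b+b\otimes e$, where $b$ is the tangential gradient of $\partial_ew$. The equation gives $(K-1)|b|=0$. Thus $\partial_ew$ is locally constant on $H$. It vanishes on $\overline H\cap\partial B$, where $e$ is tangent to $\partial B$. Hence $\partial_ew=0$ on $H$, contrary to Hopf's lemma.

(iii) Let $K\to1$, and let $u_K$ be second eigenfunctions with $\|u_K\|_\infty=1$. By the global H\"older estimate and the stability of viscosity solutions, $\tilde\la_1^\pm$ tend to the first eigenvalue $\mu$ of the Laplacian in $B(e)$. By (ii), so does $\Lambda_2$. The limits of $u_K$ are eigenfunctions of the Laplacian in $B$ with eigenvalue $\mu$, and these are not radial. So $u_K$ is not radial for $K$ close to $1$.

Suppose that, along a sequence, $u_K$ is not foliated Schwarz symmetric. After a rotation, $w_K=u_K-u_K\circ\sigma_{e_1}$ changes sign in $B(e_1)$. It solves $\tr(A_KD^2w_K)+\Lambda_2w_K=0$ with $I\leq A_K\leq KI$. So a subsequence of $w_K/\|w_K\|_\infty$ converges uniformly to a first eigenfunction of the Laplacian in $B(e_1)$. The measure of one of the sets $B(e_1)\cap\{\pm w_K>0\}$ then tends to zero. This contradicts the maximum principle in small sets.
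\end{proof}

\begin{remark}{\rm
In \cite{BLP} the number
$$\gamma_2^+=\inf_{D\subset B}\max\{\la_1^+(D),\la_1^-(B\setminus\overline D)\}$$
is proposed as a candidate for the second eigenvalue. In a ball, and for $K\geq K_n$, the nodal domains in Theorem \ref{main} give $\la_1^-\leq\gamma_2^+\leq\Lambda_2$. So the candidate is correct up to the error in \eqref{gap}. We do not know whether $\gamma_2^+=\Lambda_2$. Nor do we know whether a single value of $K$ separates the nonradial regime of Theorem \ref{second}(iii) from the radial regime of Theorem \ref{main}.}
\end{remark}

\end{document}
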